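\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DTV}[2]{d_{\mathrm{TV}}\left(#1,#2\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\poly}{\mathrm{poly}}

\title{Approximating the Total Variation Distance\\ Between Mixtures of Arbitrary Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

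\begin{document}
\maketitle

\begin{abstract}
We give a randomized algorithm that approximates, to relative error $\eps$, the total variation distance between two Gaussian mixtures with $k$ components in total. The dimension, weights, means and covariance matrices are arbitrary. On inputs of $L$ bits it runs in time $2^{\poly(k)}\eps^{-2}\poly(L,\log(1/\eps))$.

The algorithm follows from a dimension-free reverse H\"older inequality. If $f$ is a linear combination of $k$ Gaussian densities and $u$ is their average, then $\|f/u\|_{L^p(u)}\le(kp)^{\poly(k)}\|f\|_1$, however much cancellation occurs in $f$. The inequality holds for all log-concave densities whose log-ratios are polynomials of bounded degree. It also shows that total variation and Hellinger distance are equivalent for such mixtures, up to a factor depending only on $k$, the degree and the smallest weight.

For diagonal covariance matrices we obtain a running time that is polynomial in $k$ as well. For Gaussians truncated to a product of discs, we show that approximation is $\mathsf{NP}$-hard when $k$ is part of the input.
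\end{abstract}

\section{Introduction}

Let $\PP$ and $\QQ$ be probability distributions on $\R^d$. Their \emph{total variation distance (TV-distance)} is the largest amount by which they disagree on an event. When they have densities, which we denote by the same letters,
\[
\DTV{\PP}{\QQ}=\frac12\int_{\R^d}|\PP(x)-\QQ(x)|\,dx.
\]
If the densities can be evaluated and sampled, an additive approximation is easy. A \emph{relative} approximation is much harder to obtain, because the distance can be exponentially small in the length of the input.

The study of relative approximation began with \cite{BGM23}, where exact computation was shown to be $\#\mathsf P$-hard for product distributions. Approximation schemes followed for product distributions and Markov chains \cite{FGJW23,FLL24}, for graphical models \cite{BGM24,FLY25}, and for a pair of single Gaussians \cite{BFS25}. Feng, Fu, Yang and Zhang \cite{FFYZ26} took up \emph{mixtures} and gave an FPRAS for mixtures of a constant number of discrete product distributions. For the same class, Fu \cite{Fu26} gave a deterministic algorithm. Bhattacharyya, Cormode, Fu and Meel \cite{BCFM26} gave a randomized one that is polynomial in the number of components.

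Both \cite{FFYZ26} and \cite{Fu26} leave open the case of \emph{mixtures of Gaussians}. Explicit estimates of the distance are known for single Gaussians \cite{DMR18}, and lower bounds are known for balanced two-component mixtures with a common covariance \cite{DMPR21}. The three algorithms for mixtures process the coordinates in turn, and they rely on the past influencing the future through only a few numbers. Gaussians with unrelated covariance matrices need not have this structure in any basis.

\begin{problem}\label{prob:main}
Approximate the TV-distance between two mixtures of Gaussians.
\begin{itemize}
\item \textbf{Input}: a number $\eps\in(0,1)$ and two mixtures on $\R^d$,
\[
\PP=\sum_{i=1}^{k_1}\alpha_i\,\mathcal N(\mu_i,\Sigma_i)
\qquad\text{and}\qquad
\QQ=\sum_{j=1}^{k_2}\beta_j\,\mathcal N(\mu'_j,\Sigma'_j).
\]
The covariance matrices are positive semidefinite. All parameters are rational, with total bit length $L$. We write $k=k_1+k_2$.
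\item \textbf{Output}: a number $\hat d$ with $|\hat d-\DTV{\PP}{\QQ}|\le\eps\,\DTV{\PP}{\QQ}$.
\end{itemize}
\end{problem}

We give an FPRAS for every fixed $k$. The degree of the polynomial does not depend on $k$, and there is no assumption on separation, condition numbers or weights.

\begin{theorem}\label{thm:alg}
There is a randomized algorithm that solves Problem~\ref{prob:main} with probability at least $99\%$ in time
\[
2^{O(k^5\log^2k)}\cdot\eps^{-2}\cdot\poly(L,\log(1/\eps)).
\]
\end{theorem}

The algorithm samples from the \emph{unweighted} average $u$ of all $k$ components and averages $|\PP-\QQ|/(2u)$. The work lies in proving that this estimator has bounded relative variance. We prove this for a class much larger than the Gaussians.

\begin{definition}
Probability densities $g_1,\dots,g_k$ on $\R^d$, with $k\ge2$, form a \emph{log-concave family of degree $r$} if they are log-concave, they are positive exactly on a common open convex set $\Omega$, and every $\log(g_j/g_i)$ agrees on $\Omega$ with a polynomial of degree at most $r$.
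\end{definition}

Nonsingular Gaussians form such a family with $r=2$. So do their restrictions to any open convex set, after normalization.

\begin{theorem}\label{thm:ineq}
For every $r\ge1$ there is a constant $C_r$ with the following property. Let $g_1,\dots,g_k$ be a log-concave family of degree $r$ in any dimension, and let $u=\frac1k\sum_ig_i$. For every real linear combination $f=\sum_iw_ig_i$ and every $p\ge1$,
\[
\left(\int_\Omega\left|\frac fu\right|^pu\right)^{1/p}\le(kp)^{C_rk^5\log k}\int_\Omega|f|.
\]
\end{theorem}

This is a counterpart for mixtures of the dimension-free moment inequalities for polynomials under one log-concave measure \cite{Bou91,CW01,NSV02}. Versions of those inequalities for analytic functions \cite{Bru01} depend on the growth of the function. Here the ratios $g_j/g_i$ can grow arbitrarily fast, and the components can live at unrelated locations and scales. The constant must be at least exponential in $k$ (Remark~\ref{rem:lower}).

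The theorem also has a statistical consequence. Let $d_{\mathrm H}(\PP,\QQ)=\|\sqrt{\PP}-\sqrt{\QQ}\|_2$ be the Hellinger distance. For general distributions it can be as large as the square root of the TV-distance.

\begin{corollary}\label{cor:hell}
Let $\PP=\sum_i\alpha_ig_i$ and $\QQ=\sum_i\beta_ig_i$ be mixtures of a log-concave family $g_1,\dots,g_k$ of degree $r$, with $\alpha_i+\beta_i\ge a>0$ for all $i$. Then
\[
\DTV{\PP}{\QQ}\le d_{\mathrm H}(\PP,\QQ)\le 2^{O_r(k^5\log^2k)}\,a^{-1/2}\,\DTV{\PP}{\QQ}.
\]
\end{corollary}

Jia, Polyanskiy and Wu \cite{JPW23} asked whether the two distances are equivalent for Gaussian mixtures. The equivalence fails when the number of components is unbounded \cite{JG26}. It holds for finite location mixtures with means in a fixed parameter set \cite{HMLM25}. Corollary~\ref{cor:hell} allows unrelated covariances, and its constant involves neither the dimension nor any bound on the means and covariances.

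We next consider growing $k$. For axis-aligned Gaussians, a by-product of our proof gives a reduction to the algorithm of \cite{BCFM26}.

\begin{theorem}\label{thm:diag}
If all covariance matrices are diagonal and positive definite, then Problem~\ref{prob:main} can be solved with probability at least $99\%$ using $\poly(L,1/\eps)$ arithmetic operations, for any number of components.
\end{theorem}

This includes spherical Gaussians. After a rational change of basis, it also includes mixtures with one common nonsingular covariance matrix.

Finally, polynomial dependence on $k$ cannot be expected in the generality of Theorem~\ref{thm:ineq}, even for $r=2$. Let $\Omega_n\subset\R^{2n}$ be the product of $n$ open unit discs. A \emph{truncated Gaussian} is a density $Z^{-1}\exp(-x^{\mathsf T}Ax)$ on $\Omega_n$, specified by a rational positive definite matrix $A$.

\begin{theorem}\label{thm:hard}
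It is $\mathsf{NP}$-hard to approximate within a factor of $2$ the TV-distance between two mixtures of truncated Gaussians, even when all components have the same normalizing constant $Z$. Under the randomized exponential time hypothesis, this cannot be done in time $2^{o(k^{1/4})}\poly(L)$.
\end{theorem}

\paragraph{Open problems}
We do not know whether Problem~\ref{prob:main}, with unrestricted covariances, can be solved in time polynomial in $k$. Theorem~\ref{thm:hard} does not exclude this. It shows that such an algorithm must use a property of Gaussians that truncation destroys. Two further problems are to find a deterministic version of Theorem~\ref{thm:alg}, and to decide whether the best constant in Theorem~\ref{thm:ineq} at $p=2$ is $2^{O(k)}$.

\section{Technical Overview}

Write $f=\PP-\QQ=\sum_iw_ig_i$, and for $S\subseteq[k]$ let $f_S=\sum_{i\in S}w_ig_i$. The ratio $|f|/u$ is at most $k\max_i|w_i|$. This does not control the relative variance, because cancellation can make $\|f\|_1$ arbitrarily smaller than the weights. We must show that components which nearly cancel on most of the space also cancel, to comparable accuracy, on rare events.

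\subsection{Reduction to lines}

Join two components when their TV-distance is small, and call the connected components of this graph \emph{clusters}. Fix a cluster $S$ and a density $g$ in it. By Markov's inequality, $|f|/g=O(\|f\|_1)$ on a set of constant $g$-measure. The dilation inequality of Nazarov, Sodin and Volberg \cite{NSV02} says that, outside a set of measure $e^{-\Omega(\lambda)}$, every point lies on a segment of which a $1/\lambda$ fraction is in this good set.

On such a segment, $f/g$ is a sum of exponentials of univariate polynomials. We want to detach the terms in $S$ from the others and extrapolate them to the given point. This is impossible if an exponent from $S$ and an exponent from outside $S$ differ by a constant on the segment, and the dilation inequality gives no control over the direction of the segment.

We therefore use many good sets. We divide the possible values of the log-ratios across the cut into cells. For each cell we keep only those good points at which every such log-ratio stays away from its range in the cell. A segment from a point of the cell to this smaller set sees all these log-ratios change. The dilation inequality has an exponential tail, so we can afford a union bound over the $2^{\poly(k)}$ cells.

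\subsection{Sums of exponentials on a line}

For linear exponents, extrapolation is the subject of the Tur\'an--Nazarov inequality \cite{Naz93}. We need polynomial exponents of unbounded size, and we need to bound a \emph{subsum} in terms of the full sum. There are three steps.

First, a sum whose exponents all decrease cannot grow much from left to right. To prove this we factor its differential equation using Wronskians, and integrate along a complex contour that avoids their zeros. The use of Wronskians to count real zeros is classical \cite{VP75,KPT15}.

Second, suppose that the slopes of the exponents have a large gap. After removing a common factor, one group of terms decays to the right and the other decays to the left. The two groups cannot cancel at both ends of an interval, so each is bounded by their sum.

Third, we double the interval repeatedly and split the terms at every gap that appears. Each doubling costs a factor $2^{\poly(k)}$, so the total cost is polynomial in the length reached. Exponents whose slopes differ by $\eta$ are separated after $O(\log(k/\eta))$ doublings.

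Clustering components and eliminating them by differential operators also appear in proofs of robust identifiability for Gaussian mixtures \cite{LM21,BDJ22}. Those results compare the TV-distance with a power of a distance between parameters. For a relative approximation we need an inequality that is linear in $\|f\|_1$, uniformly as components collide.

\section{A General Inequality for Log-Concave Mixtures}\label{sec:general}

Fix $r\ge1$ and $k\ge2$, and put
\[
N=k^5\log k.
\]
The letters $C,c$ and the $O(\cdot)$ notation stand for positive constants that depend only on $r$ and may change from line to line. For a density $g$ we write $g(A)=\int_Ag$. The length of a subset $E$ of a line is $|E|$.

\subsection{Tools}

We use two known results. For an open set $A\subseteq\R^d$ and $\lambda>1$, let $A^{(\lambda)}$ be the set of points that lie on some segment $I$ with $|I\cap A|>|I|/\lambda$.

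\begin{fact}[Dilation inequality \cite{NSV02}; stated in this form in \cite{Fra09}]\label{fact:dil}
For every log-concave probability density $g$, we have $1-g(A^{(\lambda)})\le(1-g(A))^\lambda$.
\end{fact}

\begin{fact}[Remez inequality; see \cite{Fra09}]\label{fact:remez}
Let $q$ be a polynomial of degree at most $r$, let $I$ be a segment, and let $E\subseteq I$ be measurable with $|E|\ge|I|/\lambda$. Then $\sup_I|q|\le(4\lambda)^r\sup_E|q|$.
\end{fact}

The following two lemmas are proved in Appendix~\ref{app:line}. In both, the $\vp_i$ are real univariate polynomials of degree at most $r$.

\begin{lemma}[Number of zeros]\label{lem:zeros}
Let $H=\sum_{i=1}^{k+1}Q_ie^{\vp_i}$, where the $Q_i$ are real polynomials of degree at most $rk$. If $H$ is not identically zero, then it has $O(k^4)$ distinct real zeros.
\end{lemma}

\begin{lemma}[Extrapolation of a subsum]\label{lem:line}
Let $F=\sum_{i=1}^kw_ie^{\vp_i}$, with real $w_i$, satisfy $|F|\le1$ on $[-1,1]$. Let $\emptyset\ne S\subseteq[k]$ and $0<\eta\le1$. Suppose that
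\[
\max_{[-1,1]}|\vp_i|\le1\quad(i\in S),
\qquad
\max_{[-1,1]}|\vp_i'-\vp_j'|\ge\eta\quad(i\in S,\ j\notin S).
\]
Then for every $t\in\R$,
\[
\Bigl|\sum_{i\in S}w_ie^{\vp_i(t)}\Bigr|
\le\left(\frac{k(1+|t|)}{\eta}\right)^{CN}\max_{i\in S}e^{\vp_i(t)}.
\]
\end{lemma}

\subsection{Log-ratios are not concentrated}

Let $g_1,\dots,g_k$ be a log-concave family of degree $r$.

\begin{lemma}\label{lem:anti}
Let $g,g'$ be members of the family with $\DTV{g}{g'}\ge\Delta$, where $0<\Delta\le1/4$. Let $q=\log(g'/g)$ and $\eta=c\Delta^{4r+1}$. Then $g(\{|q-z|<\eta\})<\Delta$ for every $z\in\R$.
\end{lemma}

\begin{proof}
Put $\lambda=32/\Delta^2$, $K=2(4\lambda)^r$ and $\eta=\Delta/(8K^2)$. For $j=0,1,2$, let
\[
A_j=\{x\in\Omega:|q(x)-z|<K^j\eta\}.
\]
By Fact~\ref{fact:remez}, $A_j^{(\lambda)}\cap\Omega\subseteq A_{j+1}$ for $j=0,1$. Suppose that $g(A_0)\ge\Delta$. Fact~\ref{fact:dil} gives $g(A_1)\ge1-e^{-\lambda\Delta}\ge1-\Delta/4$.

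On $A_2$ the ratio $g'/g$ lies between $e^{z-\Delta/8}$ and $e^{z+\Delta/8}$. Writing $y=g'(A_1)>0$, and applying Fact~\ref{fact:dil} to $g'$, we obtain
\[
1-e^{-\lambda y}\le g'(A_2)\le\frac{e^{\Delta/4}}{1-\Delta/4}\,y\le2y.
\]
If $\lambda y\le1$, the left side is at least $\lambda y/2>2y$, which is impossible. Hence $\lambda y>1$, and the same inequality gives $y\ge1/4$. Therefore $g'(A_2)\ge1-e^{-\lambda/4}\ge1-\Delta/4$.

Conditioning on $A_2$ thus moves each of $g,g'$ by at most $\Delta/4$ in TV-distance. The ratio of the two conditional densities is at least $e^{-\Delta/4}$, so they are within $\Delta/4$ of each other. This gives $\DTV{g}{g'}\le3\Delta/4$, a contradiction.
\end{proof}

\subsection{A tail bound for one cluster}

Fix $0<\Delta\le1/(8k^3)$. Join $i,j\in[k]$ when $\DTV{g_i}{g_j}<\Delta$, and call the connected components \emph{clusters}. For a cluster $S$, write $f_S=\sum_{i\in S}w_ig_i$ and $m_S=\max_{i\in S}g_i$.

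\begin{lemma}\label{lem:cluster}
Suppose that $\|f\|_1\le1$. For every cluster $S$, every $i_0\in S$ and every $\lambda\ge1$,
\[
g_{i_0}\Bigl(\bigl\{|f_S|>(k\lambda/\Delta)^{CN}m_S\bigr\}\Bigr)\le e^{-\lambda}.
\]
\end{lemma}

\begin{proof}
Write $g=g_{i_0}$ and $q_i=\log(g_i/g)$, regarded as a polynomial on all of $\R^d$. For $i\in S$ we have $\DTV{g}{g_i}\le k\Delta$. A \emph{cross pair} is a pair $e=(i,j)$ with $i\in S$ and $j\notin S$. There are at most $k^2/4$ of them. Put $q_e=q_j-q_i$, and let $\eta$ be as in Lemma~\ref{lem:anti}.

\emph{Cells.} For a cross pair $e=(i,j)$, the polynomial $q_e$ is nonconstant, so its law under $g_i$ has no atoms. Partition $\R$ into $n=\lceil1/\Delta\rceil$ intervals of equal probability under this law. Let $J$ be one of them. Applying Lemma~\ref{lem:anti} at its finite endpoints shows that the event $\operatorname{dist}(q_e,J)\le\eta/2$ has $g_i$-probability at most $3\Delta$. Its $g$-probability is therefore at most $(k+3)\Delta$.

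A \emph{cell} is a choice $\mathbf J=(J_e)_e$ of one such interval for each cross pair. There are at most $n^{k^2}$ cells. If there are no cross pairs, there is just one cell.

\emph{Good sets.} For each cell define the open set
\[
G_{\mathbf J}=\left\{y\in\Omega:\ |f(y)|<8g(y),\quad
|q_i(y)|<1\ \ \forall i\in S,\quad
\operatorname{dist}(q_e(y),J_e)>\eta/2\ \ \forall e\right\}.
\]
The first condition fails with $g$-probability at most $1/8$. Where $|q_i|\ge1$ we have $|g_i-g|\ge g/2$, so $g(\{|q_i|\ge1\})\le4k\Delta$ for $i\in S$. Consequently
\[
1-g(G_{\mathbf J})\le\frac18+4k^2\Delta+\frac{k^2}{4}(k+3)\Delta
\le\frac18+3k^3\Delta\le\frac12.
\]
Let $\lambda'=2\lambda+k^2\log_2n$. By Fact~\ref{fact:dil} and a union bound, outside a set of $g$-measure at most $n^{k^2}2^{-\lambda'}\le e^{-\lambda}$, a point $x\in\Omega$ belongs to $G_{\mathbf J}^{(\lambda')}$ for \emph{every} cell $\mathbf J$. Fix such a point $x$.

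\emph{Restriction to a line.} Take the cell with $q_e(x)\in J_e$ for all $e$. There is a segment $I\ni x$ with $|I\cap G_{\mathbf J}|>|I|/\lambda'$. On its line consider $F=\frac18\sum_iw_ie^{q_i}$, which equals $f/(8g)$ inside $\Omega$. The set
\[
\{y\in I:|F(y)|<1,\ |q_i(y)|<1\ \forall i\in S\}
\]
contains $I\cap G_{\mathbf J}$. By Lemma~\ref{lem:zeros} it is a union of $O(k^4)$ intervals, so one of them has length at least $c|I|/(k^4\lambda')$. Parametrize the line affinely so that the closure of this interval is $[-1,1]$. Then $I\subseteq[-R,R]$ with $R=Ck^4\lambda'$.

For each cross pair, the values of $q_e$ at $x$ and at any point of $I\cap G_{\mathbf J}$ differ by more than $\eta/2$. Hence the derivative of $q_e$ along the line has absolute value at least $\eta/(4R)$ somewhere in $[-R,R]$. By Fact~\ref{fact:remez}, it has absolute value at least $c\eta R^{-r}$ somewhere in $[-1,1]$. Lemma~\ref{lem:line} now gives
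\[
\frac{|f_S(x)|}{8g(x)}
\le\left(\frac{k(1+R)}{c\eta R^{-r}}\right)^{CN}\frac{m_S(x)}{g(x)}.
\]
Both $R$ and $1/\eta$ are at most $(k\lambda/\Delta)^C$, which proves the lemma.
\end{proof}

\subsection{The inequality and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
We may assume that $\|f\|_1=1$. Take $\Delta=1/(8k^3)$, fix a cluster $S$, and let $Y=|f_S|/m_S$. By Lemma~\ref{lem:cluster} there is $N'=O(N)$, with $N'\ge1$, such that under each $g_i$ with $i\in S$, the variable $Y$ is stochastically dominated by $(k(1+\xi))^{N'}$. Here $\xi$ is a standard exponential variable. Since $(\E\,\xi^m)^{1/m}\le m$ for $m\ge1$,
\[
(\E_{g_i}Y^p)^{1/p}\le\bigl(k(1+N'p)\bigr)^{N'}\le(kp)^{CN}.
\]
Using $ku\ge m_S$ and $m_S\le\sum_{i\in S}g_i$, we get
\[
\int_\Omega|f_S|^pu^{1-p}\le k^{p-1}\int_\Omega Y^pm_S
\le k^{p-1}\sum_{i\in S}\E_{g_i}Y^p\le k^p(kp)^{CNp}.
\]
The triangle inequality in $L^p(u)$, over at most $k$ clusters, completes the proof.
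\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hell}]
The first inequality holds for all densities, by Cauchy--Schwarz. For the second, $\PP+\QQ\ge aku$ gives
\[
d_{\mathrm H}(\PP,\QQ)^2=\int_\Omega\frac{(\PP-\QQ)^2}{(\sqrt\PP+\sqrt\QQ)^2}
\le\frac1{ak}\int_\Omega\frac{(\PP-\QQ)^2}{u}.
\]
Apply Theorem~\ref{thm:ineq} with $p=2$.
\end{proof}

We also record a bound on the coefficients, which controls the numerical precision of our algorithms.

\begin{corollary}\label{cor:coef}
Suppose that $\DTV{g_i}{g_j}\ge\Delta$ for all $i\ne j$, where $0<\Delta\le1/(8k^3)$. Then $\max_i|w_i|\le(k/\Delta)^{CN}\|f\|_1$.
\end{corollary}

\begin{proof}
Every cluster is a singleton $S=\{i\}$, and $|f_S|/m_S$ is the constant $|w_i|$. Apply Lemma~\ref{lem:cluster} with $\lambda=1$ to $f/s$, for any $s>\|f\|_1$.
\end{proof}

\begin{remark}[Exponential dependence on $k$ is necessary]\label{rem:lower}
Let $\gamma$ be the standard normal density on $\R$, take $g_i=\mathcal N(i\delta,1)$, and let $n\le k-1$ be even. The function $x^n\gamma(x)$ is a linear combination of derivatives of $\gamma$ of order at most $n$. By finite differences, it is a pointwise and $L^1$ limit of linear combinations of the $g_i$ as $\delta\to0$, while $u\to\gamma$. By Fatou's lemma, the constant in Theorem~\ref{thm:ineq} at $p=2$ is at least
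\[
\frac{(\E_\gamma x^{2n})^{1/2}}{\E_\gamma x^n}
=\prod_{j=1}^{n/2}\frac{\sqrt{(4j-3)(4j-1)}}{2j-1}\ge3^{n/4}.
\]
\end{remark}

\section{Algorithm for Mixtures of Gaussians}

\subsection{The estimator}

The estimator applies to any log-concave family whose members can be sampled and whose ratios $g_j/g_i$ can be evaluated.

\begin{lemma}\label{lem:mc}
In the setting of Theorem~\ref{thm:ineq}, let $X_1,\dots,X_m$ be independent samples from $u$, where $m\ge k^{CN}/(\delta\eps^2)$. With probability at least $1-\delta$,
\[
\left|\frac1m\sum_{j=1}^m\frac{|f(X_j)|}{u(X_j)}-\|f\|_1\right|\le\eps\|f\|_1.
\]
\end{lemma}

\begin{proof}
Each summand has mean $\|f\|_1$. By Theorem~\ref{thm:ineq}, its second moment is at most $k^{CN}\|f\|_1^2$. Apply Chebyshev's inequality.
\end{proof}

\subsection{Singular components and finite precision}

\begin{lemma}\label{lem:gap}
Let $f$ be a nonempty linear combination of distinct nonsingular Gaussian densities, with nonzero coefficients. If all parameters and coefficients are rational, with total bit length $L$, then $\|f\|_1\ge2^{-\poly(L)}$. Moreover, every real combination $h=\sum_ia_ig_i$ of these densities satisfies $\sum_i|a_i|\le2^{\poly(L)}\|h\|_1$.
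\end{lemma}

\begin{proof}
The case of one density is trivial. For two distinct densities $g,g'$, some monomial $\psi$ of degree at most two has expectations that differ by at least $2^{-O(L)}$. By Cauchy--Schwarz,
\[
\left|\int\psi\,(g-g')\right|^2\le\|g-g'\|_1\int\psi^2(g+g')\le2^{O(L)}\|g-g'\|_1.
\]
Hence all pairwise TV-distances are at least $2^{-O(L)}$. There are at most $L$ densities, so Corollary~\ref{cor:coef} gives the second claim. The first follows because a nonzero coefficient has absolute value at least $2^{-L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Write $\PP-\QQ$ as a signed combination of Gaussians. Merge equal components and delete those with coefficient zero. The remaining coefficients $w_i$ lie in $[-1,1]$. If no component remains, output $0$.

Group the components by their support, the affine subspace $\mu+\operatorname{range}(\Sigma)$. Gaussians with different supports are mutually singular. Thus $2\DTV{\PP}{\QQ}$ is the sum of the total variation norms of the groups. A group with one component contributes $|w_i|$. For any other group, choose a set of coordinates onto which the common support projects bijectively. This projection preserves the norm and produces distinct nonsingular Gaussians. All these steps use only rational linear algebra.

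For each such group apply Lemma~\ref{lem:mc}, with error $\eps/2$ and failure probability $1/(200k)$. This takes $m=2^{O(k^5\log^2k)}/\eps^2$ samples. Output half the sum of the contributions.

It remains to compute each summand to additive error $\eps\|f\|_1/2$, where $f$ is the combination belonging to the group. By Lemma~\ref{lem:gap}, error $\eps2^{-\poly(L)}$ suffices. If the group has $k'$ components and $\ell_i=\log g_i(X)$, the summand is
\[
k'\,\frac{|\sum_iw_ie^{\ell_i}|}{\sum_ie^{\ell_i}}.
\]
This is a $2k$-Lipschitz function of $(\ell_i)_i$ in the maximum norm. It can be evaluated to $b$ bits in polynomial time after subtracting $\max_i\ell_i$ from all exponents.

A sample has the form $X=\mu_i+\Sigma_i^{1/2}\xi$, with $i$ uniform and $\xi$ a standard normal vector. In time $\poly(L,b)$ we can generate an index and a rational vector, coupled with $(i,\xi)$, such that the following holds except with probability $O(d2^{-b})$: the indices agree, and every coordinate of $\xi$ has absolute value at most $b$ and is approximated within $2^{-b}$. The entries of the inverse covariance matrices are at most $2^{\poly(L)}$ in absolute value. We can therefore compute every $\ell_i$ to error $2^{\poly(L)}b2^{-b}$. Taking $b=\poly(L)+O(\log(m/\eps))$ gives the required accuracy and keeps the total probability of a coupling failure below $1/200$.
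\end{proof}

\section{Algorithm for Mixtures of Axis-Aligned Gaussians}

We use the following result.

\begin{theorem}[\cite{BCFM26}]\label{thm:bcfm}
The TV-distance between two mixtures of product distributions on $[q]^d$, with $k$ components in total, can be approximated to relative error $\eps$ with probability at least $99\%$ using $\poly(d,q,k,1/\eps)$ arithmetic operations.
\end{theorem}

For two single Gaussians, a reduction to discrete product distributions was given in \cite{BFS25}. For mixtures we need a discretization that preserves the norm of \emph{every} linear combination of the marginals.

\begin{lemma}\label{lem:quant}
Let $\gamma_1,\dots,\gamma_k$ be nonsingular univariate Gaussian densities with rational parameters of total bit length $L$, and let $\delta\in(0,1)$. In time $\poly(L,1/\delta)$ one can compute a partition $\mathcal J$ of $\R$ into intervals such that every $h$ in the span of the $\gamma_i$ satisfies
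\[
\sum_{J\in\mathcal J}\left|\int_Jh\right|\ge(1-\delta)\|h\|_1.
\]
\end{lemma}

\begin{proof}
Remove duplicates. By Lemma~\ref{lem:gap}, $h=\sum_ia_i\gamma_i$ has $\sum_i|a_i|\le A\|h\|_1$ with $A=2^{\poly(L)}$. Let $n=\lceil C\log(4A/\delta)\rceil$.

Around the mean of $\gamma_i$, choose an interval with rational endpoints whose radius is between $\sqrt n$ and $2\sqrt n$ standard deviations. Let $\tilde\gamma_i$ be zero outside this interval. Inside it, let $\tilde\gamma_i$ be the Taylor polynomial of $\gamma_i$ of degree $24n$ at the mean. The Gaussian tail bound and the Taylor remainder give $\|\gamma_i-\tilde\gamma_i\|_1\le2^{-\Omega(n)}\le\delta/(4A)$. Hence $\tilde h=\sum_ia_i\tilde\gamma_i$ satisfies $\|h-\tilde h\|_1\le\delta\|h\|_1/4$.

The endpoints of these intervals cut $\R$ into two rays, on which $\tilde h=0$, and fewer than $2k$ bounded pieces, on each of which $\tilde h$ is a polynomial of degree $O(n)$. Divide each bounded piece into $\lceil Cn^3/\delta\rceil$ equal intervals. Together with the rays, these form $\mathcal J$.

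On a piece $I$, Markov's inequality for the derivative of a polynomial gives $\sup_I|\tilde h|=O(n^2/|I|)\int_I|\tilde h|$. Also, $\tilde h$ changes sign in only $O(n)$ of the small intervals. So these intervals carry at most a $\delta/4$ fraction of $\int_I|\tilde h|$. It follows that
\[
\sum_{J}\left|\int_Jh\right|\ge(1-\delta/4)\|\tilde h\|_1-\|h-\tilde h\|_1\ge(1-\delta)\|h\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
If all coefficients of $\PP-\QQ$ vanish after merging equal components, output $0$. Otherwise apply Lemma~\ref{lem:quant}, with $\delta=\eps/(4d)$, to the $k$ marginals of each coordinate.

Replace the coordinates, one at a time, by the intervals that contain them. Fix the values or intervals of all other coordinates. Since every component is a product, the signed density, as a function of the current coordinate, lies in the span of its marginals. Each replacement therefore multiplies the TV-distance by a factor in $[1-\delta,1]$.

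We obtain two mixtures of discrete product distributions, over alphabets of size $\poly(L,1/\eps)$, whose distance lies in $[(1-\eps/4)\DTV{\PP}{\QQ},\DTV{\PP}{\QQ}]$. Approximate their marginals by rational probability vectors with $\ell_1$-error $\eps2^{-\poly(L)}$. By Lemma~\ref{lem:gap}, this changes the distance by at most $\eps\DTV{\PP}{\QQ}/4$. Finally, apply Theorem~\ref{thm:bcfm} with error $\eps/4$.
\end{proof}

\section{Proof of the hardness result}

The components in our reduction are rotations of one truncated Gaussian. The weights cancel their Taylor expansions to high order, and the first surviving term encodes a maximum cut.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take a simple graph on $n$ vertices with nonempty edge set $E$. Identify $\R^{2n}$ with $\mathbb C^n$, so that $\Omega_n=\{z:|z_v|<1\text{ for all }v\}$. Let
\[
h(z)=\sum_{\{v,v'\}\in E}(z_v-z_{v'})^2,\qquad H=\sup_{\Omega_n}|h|.
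\]
Since $h(e^{\mathrm i\theta}z)=e^{2\mathrm i\theta}h(z)$, we have $H=\sup\operatorname{Re}h$. For real $x,y$ we have $\operatorname{Re}h(x+\mathrm iy)=h(x)-h(y)\le h(x)$, and $h$ is convex on $[-1,1]^n$. So the supremum is attained at a point $x^*\in\{-1,1\}^n$ of the closure, and $H$ is four times the size of a maximum cut. In particular $4\le H\le2n^2$.

\emph{The components.} Let $m=n^4$, and let $0<\kappa\le1/(4n^2)$ be a rational number chosen below. For $s=0,\dots,2m-1$, put $\zeta_s=(1+\mathrm is)/(1-\mathrm is)$ and
\[
g_s(z)=Z^{-1}\exp\bigl(-|z|^2+2\kappa\operatorname{Re}(\zeta_sh(z))\bigr),\qquad z\in\Omega_n.
\]
The exponent is a rational quadratic form. It is negative definite because $|\zeta_s|=1$ and $|h(z)|\le2n|z|^2$. The maps $z\mapsto e^{\mathrm i\theta}z$ carry these exponents to one another, so $Z$ does not depend on $s$.

\emph{The weights.} Let $w_s=(-1)^s\binom{2m-1}{s}(1+s^2)^{m-1}$. For an integer $j$ with $|j|<m$,
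\[
(1+s^2)^{m-1}\zeta_s^j=(1+\mathrm is)^{m-1+j}(1-\mathrm is)^{m-1-j}
\]
is a polynomial in $s$ of degree $2m-2$. Its finite difference of order $2m-1$ vanishes, so
\begin{equation}\label{eq:cancel}
\sum_sw_s\zeta_s^j=0\qquad(|j|<m).
\end{equation}
The number $b=\sum_sw_s\zeta_s^m$ is nonzero. Otherwise the nonzero vector $w$ would be annihilated by the matrix $(\zeta_s^j)_{-m<j\le m,\,0\le s<2m}$, which is a Vandermonde matrix with distinct nodes up to scaling of its columns. The real and imaginary parts of $b$ are rationals of polynomial bit length, so $|b|\ge2^{-\poly(n)}$.

Let $W=\sum_s|w_s|$ and $f=\sum_sw_sg_s$. Since $\sum_sw_s=0$, both
\[
\PP=\frac2W\sum_{w_s>0}w_sg_s\qquad\text{and}\qquad\QQ=\frac2W\sum_{w_s<0}|w_s|g_s
\]
are mixtures, and $\DTV{\PP}{\QQ}=\|f\|_1/W$.

\emph{The distance.} Let $\nu$ be the probability density $Z_0^{-1}e^{-|z|^2}$ on $\Omega_n$. Since $2\kappa H\le1$, we have $e^{-1}\le Z/Z_0\le e$. Taylor's theorem and \eqref{eq:cancel} give, on $\Omega_n$,
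\begin{equation}\label{eq:taylor}
\left|\sum_sw_se^{2\kappa\operatorname{Re}(\zeta_sh)}-\frac{2\kappa^m}{m!}\operatorname{Re}(bh^m)\right|
\le\frac{eW(4n^2\kappa)^{m+1}}{(m+1)!}.
\end{equation}
By rotation invariance, $\E_\nu|\operatorname{Re}(bh^m)|=\frac2\pi|b|\,\E_\nu|h|^m$.

If $z\in\Omega_n$ and $|z_v-x_v^*|<1/(8n^2)$ for all $v$, then $|h(z)|\ge H-1$. This event has $\nu$-probability at least $n^{-O(n)}$. Hence
\begin{equation}\label{eq:moment}
n^{-O(n)}(H-1)^m\le\E_\nu|h|^m\le H^m.
\end{equation}
The error in \eqref{eq:taylor} has one more factor of $\kappa$ than the main term. We can therefore compute $\kappa=2^{-\poly(n)}$ for which it is at most half the expected absolute value of the main term. For this choice,
\[
\DTV{\PP}{\QQ}=\Theta(1)\cdot\frac{\kappa^m|b|}{m!\,W}\,\E_\nu|h|^m,
\]
with absolute constants.

A factor-$2$ approximation of the distance thus gives $\E_\nu|h|^m$ within a constant factor. Take the $m$-th root. By \eqref{eq:moment}, the result lies between $(H-1)(1-O(n^{-3}\log n))$ and $H(1+O(n^{-4}))$. For large $n$ it is within $3/2$ of $H$, and rounding to the nearest multiple of $4$ recovers the maximum cut.

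The instance has polynomial size and $k=2n^4$ components. Maximum cut is $\mathsf{NP}$-hard, and under the randomized exponential time hypothesis it has no algorithm running in time $2^{o(n)}$. Both claims follow.
\end{proof}

\begin{thebibliography}{BCFM26}
\small

\bibitem[BCFM26]{BCFM26} A.~Bhattacharyya, G.~Cormode, Y.~Fu, and K.~S. Meel. Total variation distance estimation through domain reduction. arXiv:2609.18707, 2026.

\bibitem[BDJ$^+$22]{BDJ22} A.~Bakshi, I.~Diakonikolas, H.~Jia, D.~M. Kane, P.~K. Kothari, and S.~S. Vempala. Robustly learning mixtures of $k$ arbitrary Gaussians. In \emph{STOC}, 2022.

\bibitem[BFS25]{BFS25} A.~Bhattacharyya, W.~Feng, and P.~Srivastava. Approximating the total variation distance between Gaussians. In \emph{AISTATS}, 2025.

\bibitem[BGM$^+$23]{BGM23} A.~Bhattacharyya, S.~Gayen, K.~S. Meel, D.~Myrisiotis, A.~Pavan, and N.~V. Vinodchandran. On approximating total variation distance. In \emph{IJCAI}, 2023.

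\bibitem[BGM$^+$24]{BGM24} A.~Bhattacharyya, S.~Gayen, K.~S. Meel, D.~Myrisiotis, A.~Pavan, and N.~V. Vinodchandran. Total variation distance meets probabilistic inference. In \emph{ICML}, 2024.

\bibitem[Bou91]{Bou91} J.~Bourgain. On the distribution of polynomials on high dimensional convex sets. In \emph{Geometric Aspects of Functional Analysis}, 1991.

\bibitem[Bru01]{Bru01} A.~Brudnyi. The distribution of values of analytic functions on convex bodies. arXiv:math/0104271, 2001.

\bibitem[CW01]{CW01} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Mathematical Research Letters}, 8, 2001.

\bibitem[DMPR21]{DMPR21} S.~Davies, A.~Mazumdar, S.~Pal, and C.~Rashtchian. Lower bounds on the total variation distance between mixtures of two Gaussians. arXiv:2109.01064, 2021.

\bibitem[DMR18]{DMR18} L.~Devroye, A.~Mehrabian, and T.~Reddad. The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693, 2018.

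\bibitem[FFYZ26]{FFYZ26} W.~Feng, Y.~Fu, M.~Yang, and A.~Zhang. On computing total variation distance between mixtures of product distributions. arXiv:2605.03839, 2026.

\bibitem[FGJW23]{FGJW23} W.~Feng, H.~Guo, M.~Jerrum, and J.~Wang. A simple polynomial-time approximation algorithm for the total variation distance between two product distributions. \emph{TheoretiCS}, 2, 2023.

\bibitem[FLL24]{FLL24} W.~Feng, L.~Liu, and T.~Liu. On deterministically approximating total variation distance. In \emph{SODA}, 2024.

\bibitem[FLY25]{FLY25} W.~Feng, H.~Liu, and M.~Yang. Approximating the total variation distance between spin systems. In \emph{COLT}, 2025.

\bibitem[Fra09]{Fra09} M.~Fradelizi. Concentration inequalities for $s$-concave measures of dilations of Borel sets and applications. \emph{Electronic Journal of Probability}, 14, 2009. arXiv:0807.0080.

\bibitem[Fu26]{Fu26} Y.~Fu. On deterministically computing total variation distance via zonotope compression. arXiv:2609.24235, 2026.

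\bibitem[HMLM25]{HMLM25} S.~Hundrieser, T.~Manole, D.~Litskevich, and A.~Munk. Local Poisson deconvolution for discrete signals. arXiv:2508.00824, 2025.

\bibitem[JG26]{JG26} J.~Jung and C.~Gao. Sharp inequalities between total variation and Hellinger distances for Gaussian mixtures. arXiv:2602.03202, 2026.

\bibitem[JPW23]{JPW23} Z.~Jia, Y.~Polyanskiy, and Y.~Wu. Entropic characterization of optimal rates for learning Gaussian mixtures. In \emph{COLT}, 2023.

\bibitem[KPT15]{KPT15} P.~Koiran, N.~Portier, and S.~Tavenas. A Wronskian approach to the real $\tau$-conjecture. \emph{Journal of Symbolic Computation}, 68, 2015.

\bibitem[LM21]{LM21} A.~Liu and A.~Moitra. Settling the robust learnability of mixtures of Gaussians. In \emph{STOC}, 2021.

\bibitem[Naz93]{Naz93} F.~Nazarov. Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. \emph{Algebra i Analiz}, 5, 1993.

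\bibitem[NSV02]{NSV02} F.~Nazarov, M.~Sodin, and A.~Volberg. The geometric Kannan--Lov\'asz--Simonovits lemma, dimension-free estimates for the distribution of the values of polynomials, and the distribution of the zeros of random analytic functions. \emph{Algebra i Analiz}, 14, 2002. arXiv:math/0108212.

\bibitem[VP75]{VP75} M.~Voorhoeve and A.~J. van der Poorten. Wronskian determinants and the zeros of certain functions. \emph{Indagationes Mathematicae}, 1975.

\end{thebibliography}

\appendix

\section{Sums of Exponentials on a Line}\label{app:line}

In this appendix, an \emph{exponential sum} is a function $F=\sum_iw_ie^{\vp_i}$ with at most $k$ terms, real coefficients, and real polynomial exponents of degree at most $r$. For a set $B$ of indices, $F_B$ is the corresponding subsum. The variable $z$ is complex. Put $T=k^3\log k$, so that $N=k^2T$.

For a polynomial $\vp$ and $R>0$, let
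\[
[\vp]_R=R\max_{t\in[-R,R]}|\vp'(t)|.
\]
Thus $[\vp]_R=[\vp(R\,\cdot)]_1$, and $|\vp(t)-\vp(0)|\le[\vp]_R$ on $[-R,R]$.

\subsection{Wronskians and zeros}

Let $y_j=Q_je^{\vp_j}$, for $j=1,\dots,m$, be linearly independent, where the $Q_j$ are real polynomials. Let $W_j$ be the Wronskian of $y_1,\dots,y_j$, with $W_0=1$. Linearly independent entire functions have a nonzero Wronskian. Hence
\[
W_j=P_je^{\vp_1+\dots+\vp_j},
\]
where $P_j$ is a nonzero polynomial of degree at most $j(\max_i\deg Q_i+rj)$. Put $h_j=W_j/W_{j-1}$. For an entire function $H$, define meromorphic functions by
\begin{equation}\label{eq:chain}
H_0=H,\qquad
H_j=h_j\left(\frac{H_{j-1}}{h_j}\right)'=H_{j-1}'-\frac{h_j'}{h_j}H_{j-1}.
\end{equation}
The classical Frobenius factorization states that $H_j=W(y_1,\dots,y_j,H)/W_j$. Indeed, both sides are monic differential operators of order $j$ applied to $H$, and by induction both annihilate $y_1,\dots,y_j$. In particular, if $H=\sum_{j\le m}a_jy_j$, then $H_{m-1}=a_mh_m$ and $H_m=0$.

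\begin{proof}[Proof of Lemma~\ref{lem:zeros}]
Write $H=\sum_{j\le m}a_jy_j$, with all $a_j\ne0$, using a linearly independent subset of its terms. The polynomials $P_1,\dots,P_m$ have $O(k^3)$ real zeros in total. On an open interval free of these zeros, $H$ has fewer than $m$ zeros. Otherwise Rolle's theorem and \eqref{eq:chain} would give a zero of $H_{m-1}=a_mh_m$ there. Since $m\le k+1$, the total is $O(k^4)$.
\end{proof}

\subsection{Decreasing exponents}

The next bound is uniform in the rates of decrease $\sigma_i$.

\begin{lemma}\label{lem:turan}
Let $F$ be an exponential sum. Suppose that there are numbers $\sigma_i\ge1$ with $|\vp_i'(z)+\sigma_i|\le\sigma_i/2$ for all $|z|\le4$. Then for $0<\ell\le1$,
\[
\sup_{[0,3]}|F|\le(k/\ell)^{Ck^3}\sup_{[-\ell,0]}|F|.
\]
\end{lemma}

\begin{proof}
We may assume that $F\not\equiv0$, that $\sup_{[-\ell,0]}|F|=1$, and that the terms $y_j=e^{\vp_j}$, for $j\le m\le k$, are linearly independent. Define $P_j$, $h_j$ and $F_j$ as in \eqref{eq:chain}. Then $h_j=e^{\vp_j}P_j/P_{j-1}$ and $\deg P_j\le rk^2$.

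\emph{A starting point.} By Lemma~\ref{lem:zeros}, each derivative $F^{(n)}$ with $n<k$ either is constant or takes each real value at most $M=Ck^4$ times. In both cases, for $s>0$,
\[
\int_{[-\ell,0]\cap\{|F^{(n)}|\le s\}}|F^{(n+1)}|\le2sM.
\]
So the subset of $[-\ell,0]$ on which $|F^{(n)}|\le s$ and $|F^{(n+1)}|>8kMs/\ell$ has length at most $\ell/(4k)$. By induction, outside a set of length $\ell/4$, points $t\in[-\ell,0]$ satisfy
\begin{equation}\label{eq:deriv}
|F^{(n)}(t)|\le(8kM/\ell)^n\qquad(0\le n\le k).
\end{equation}

Let $\mathcal Z$ be the set of complex zeros of $P_1\cdots P_m$. It has at most $rk^3$ elements. Put $\rho=\ell/(24rk^3)$. Call a real number $t$ \emph{clear} if the two lines through $t$ with slopes $\pm1$ stay at distance at least $\rho$ from $\mathcal Z$. The numbers that are not clear have total length at most $4\sqrt2\,\rho rk^3<\ell/4$. We can therefore choose a clear $t_0\in[-\ell,0]$ that satisfies \eqref{eq:deriv}, and a clear $t_1\in[3,4]$.

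\emph{Initial values.} Let $K=(k/\ell)^C$ with $C$ large. On the disc $|z-t_0|\le\rho/2$,
\[
|h_j'/h_j|\le\tfrac32\sigma_j+4rk^2/\rho\le K\sigma_j.
\]
The value $F_j(t_0)$ does not change if $F$ is replaced by its Taylor polynomial of degree $k$ at $t_0$. By \eqref{eq:deriv}, this polynomial is bounded by $eK^k$ on the disc. Apply the operators in \eqref{eq:chain} to it in turn, shrinking the radius by $\rho/(4k)$ each time. By Cauchy's estimate, the $j$-th operator multiplies the bound by at most $4k/\rho+K\sigma_j\le2K\sigma_j$. Hence
\begin{equation}\label{eq:initial}
|F_j(t_0)|\le A\,\sigma_1\cdots\sigma_j\quad(0\le j\le m),\qquad A=(k/\ell)^{O(k)}.
\end{equation}

\emph{Integration along a contour.} Consider the square with diagonal $[t_0,t_1]$. It lies in $|z|\le4$, and its boundary stays at distance at least $\rho$ from $\mathcal Z$. Let $\Gamma$ be either of the two boundary paths from $t_0$ to $t_1$. Its direction is $e^{\pm\mathrm i\pi/4}$, and
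\[
\operatorname{Re}\bigl(e^{\pm\mathrm i\pi/4}\vp_j'(z)\bigr)\le-\sigma_j/\sqrt2+\sigma_j/2\le-\sigma_j/5.
\]
Suppose that $\zeta$ precedes $z$ on $\Gamma$ by arc length $s$. Factoring $P_j$ and $P_{j-1}$ into linear factors gives
\[
|h_j(z)/h_j(\zeta)|\le Be^{-\sigma_js/5},\qquad B=(1+5/\rho)^{2rk^2}.
\]
Integrating \eqref{eq:chain} along $\Gamma$ yields
\[
F_{j-1}(z)=\frac{h_j(z)}{h_j(t_0)}F_{j-1}(t_0)+\int_{t_0}^z\frac{h_j(z)}{h_j(\zeta)}F_j(\zeta)\,d\zeta.
\]
Put $a_j=\max_\Gamma|F_j|/(\sigma_1\cdots\sigma_j)$. By \eqref{eq:initial} and $\int_0^\infty e^{-\sigma_js/5}\,ds=5/\sigma_j$, we have $a_{j-1}\le B(A+5a_j)$. Since $a_m=0$, it follows that
\[
a_0\le kA(5B)^k=(k/\ell)^{O(k^3)}.
\]
This bounds the entire function $F$ on the boundary of the square. By the maximum principle, it also bounds $F$ on $[0,3]\subseteq[t_0,t_1]$.
\end{proof}

\begin{corollary}\label{cor:extend}
Suppose that $[\vp_i]_1\le M$ for all $i$, where $M\ge1$. For every interval $J\subseteq[-1,1]$ of length $\ell\in(0,1]$,
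\[
\sup_{[-2,2]}|F|\le(k/\ell)^{Ck^3}e^{CM}\sup_J|F|.
\]
\end{corollary}

\begin{proof}
Norms on polynomials of degree less than $r$ are equivalent. So there is $\sigma=CM\ge1$ with $|\vp_i'(z)|\le\sigma/2$ for $|z|\le5$. Let $b$ be the right endpoint of $J$. Lemma~\ref{lem:turan}, applied to $F(b+t)e^{-\sigma t}$, gives the bound on $[b,2]$. Reflection gives it to the left of $J$.
\end{proof}

\subsection{Splitting at a gap}

\begin{lemma}\label{lem:split}
There is a constant $C_1=C_1(r)$ with the following property. Let $I=[t_*-\tau,t_*+\tau]$ and $\theta\in\R$. Suppose that for every $i$, the number $\delta_i=|\vp_i'(t_*)-\theta|$ satisfies
\[
\delta_i\ge C_1T/\tau
\qquad\text{and}\qquad
|\vp_i'(z)-\vp_i'(t_*)|\le\delta_i/4\quad\text{for }|z-t_*|\le5\tau.
\]
Let $F_-$ be the subsum over the indices with $\vp_i'(t_*)<\theta$. Then $\sup_I|F_-|\le2e^{2|\theta|\tau}\sup_I|F|$.
\end{lemma}

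\begin{proof}
Multiply by $e^{-\theta(t-t_*)}$, which accounts for the factor $e^{2|\theta|\tau}$, and rescale. We may then assume that $\theta=t_*=0$ and $\tau=1$. Let $F_+=F-F_-$, and put
\[
s=\sup_{[-1,1]}|F|,\qquad a=\sup_{[-1,0]}|F_-|,\qquad b=\sup_{[0,1]}|F_+|.
\]
Let $\gamma=C_1T/2$. After moving the origin to $-1/2$, the function $F_-(t)e^{\gamma t}$ satisfies the hypothesis of Lemma~\ref{lem:turan}, with $\sigma_i=\delta_i-\gamma\ge\delta_i/2$. Taking $\ell=1/2$ and $C_1$ large, we get
\[
\sup_{[0,1]}|F_-|\le(2k)^{Ck^3}e^{-\gamma/2}a\le a/2.
\]
By symmetry, $\sup_{[-1,0]}|F_+|\le b/2$. Since $F=F_-+F_+$, we have $a\le s+b/2$ and $b\le s+a/2$. Hence $a\le2s$, and $|F_-|\le2s$ on $[-1,1]$.
\end{proof}

Fix a set $\mathcal T$ of $r$ distinct points of $[-1/2,1/2]$. By equivalence of norms and scaling, there is $D=D(r)\ge2$ such that every polynomial $\vp$ of degree at most $r$ satisfies
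\begin{equation}\label{eq:norms}
[\vp]_{2R}\le D[\vp]_R,\qquad
[\vp]_1\le D\max_{t\in\mathcal T}|\vp'(t)|,\qquad
\max_{|z|\le1}|\vp''(z)|\le D[\vp]_1.
\end{equation}
We take $C_1\ge1$ and put $\Lambda=80C_1D^4k^2T=\Theta(N)$.

\begin{lemma}\label{lem:refine}
Suppose that $[\vp_i]_1\le D\Lambda$ for all $i$. Then the indices can be partitioned into blocks $B$ such that
\[
[\vp_i-\vp_j]_1\le\Lambda\quad(i,j\in B),
\qquad
\sup_{[-1,1]}|F_B|\le e^{C\Lambda}\sup_{[-1,1]}|F|.
\]
\end{lemma}

\begin{proof}
Start with one block, and refine the partition once for each $t_*\in\mathcal T$. In each current block, sort the slopes $\vp_i'(t_*)$ and cut at every gap larger than $\Lambda/(Dk)$. Within a new block these slopes differ by at most $\Lambda/D$. After all $r$ rounds, \eqref{eq:norms} gives the first claim.

To bound the cost of a round, let $\tau=1/(40D^3k)$, and let $\theta$ be the midpoint of a gap at which we cut. Then $|\theta|\le D\Lambda$. Every index $i$ in the block being cut satisfies
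\[
\delta_i\ge\frac{\Lambda}{2Dk}=\frac{C_1T}{\tau},
\qquad
|\vp_i'(z)-\vp_i'(t_*)|\le5\tau D^2\Lambda=\frac{\Lambda}{8Dk}\quad(|z-t_*|\le5\tau).
\]
So Lemma~\ref{lem:split} applies to the sum over this block. The sum over each new block is a difference of two subsums of the form $F_-$, where we also allow the empty and the full sum. It is therefore bounded on $[t_*-\tau,t_*+\tau]$ at the cost of a factor $e^{O(\Lambda)}$. Corollary~\ref{cor:extend} extends the bound to $[-1,1]$ at the cost of another such factor. There are $r$ rounds, which proves the second claim.
\end{proof}

\subsection{Extrapolation of a subsum}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
\emph{Step 1: removing the steep terms.}
The nonzero polynomials among the $\vp_i'$ have fewer than $rk$ complex zeros in total. Choose $t_*\in[-1/2,1/2]$ at distance at least $1/(4rk)$ from all of them. Let $\tau=c/k^2$, with $c\le1/(2r^2)$ sufficiently small. Factoring $\vp_i'$ shows that
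\[
|\vp_i'(z)-\vp_i'(t_*)|\le\frac{|\vp_i'(t_*)|}{100k}\qquad\text{for }|z-t_*|\le5\tau.
\]
Change variables by $t=t_*+\tau s$, and from now on regard $F$ and the $\vp_i$ as functions of $s$. Put $b_i=\vp_i'(0)$. Then $|F|\le1$ on $[-1,1]$, and
\begin{equation}\label{eq:flat}
|\vp_i'(z)-b_i|\le|b_i|/(100k)\qquad(|z|\le5).
\end{equation}
For $i\in S$ we have $|\vp_i(0)|\le1$. Markov's inequality for polynomials also gives $|b_i|\le r^2\tau\le1$. By Fact~\ref{fact:remez}, the separation hypothesis becomes
\begin{equation}\label{eq:sep}
[\vp_i-\vp_j]_1\ge\eta':=c\tau^r\eta\qquad(i\in S,\ j\notin S).
\end{equation}

Choose $\theta\in[\Lambda/8,\Lambda/4]$ such that $d_i:=\bigl||b_i|-\theta\bigr|\ge\Lambda/(32k)$ for all $i$. This is possible because the excluded values have total length at most $\Lambda/16$. Then $d_i\ge C_1T$ and $|b_i|\le\theta+d_i\le9kd_i$. Also $|b_i\pm\theta|\ge d_i$. By \eqref{eq:flat}, Lemma~\ref{lem:split} applies on $[-1,1]$ at both thresholds $\theta$ and $-\theta$. Subtracting the two subsums, we find that the set $B_0=\{i:|b_i|<\theta\}$ satisfies
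\begin{equation}\label{eq:base}
S\subseteq B_0,\qquad[\vp_i]_1\le\Lambda/2\quad(i\in B_0),\qquad\sup_{[-1,1]}|F_{B_0}|\le e^{C\Lambda}.
\end{equation}

\emph{Step 2: doubling the interval.}
Write $\psi_i=\vp_i-\vp_i(0)$. We claim that there is a constant $C_2$ such that, for every integer $n\ge0$, the set $B_0$ has a partition whose blocks $B$ satisfy
\begin{align}
[\vp_i-\vp_j]_{2^n}&\le\Lambda&&(i,j\in B),\label{eq:diam}\\
|F_B(s)|&\le e^{C_2(n+1)\Lambda}e^{\psi_i(s)}&&(i\in B,\ -2^n\le s\le2^n).\label{eq:size}
\end{align}
For $n=0$, the single block $B_0$ works by \eqref{eq:base}.

Let $B$ be a block at stage $n$. Fix $i\in B$, and put $R=2^n$ and $G=F_Be^{-\psi_i}$. The exponents $\vp_j-\psi_i$ of $G$ have $[\,\cdot\,]_R\le\Lambda$. Corollary~\ref{cor:extend}, rescaled by $R$, gives
\[
\sup_{[-2R,2R]}|G|\le e^{O(\Lambda)}\sup_{[-R,R]}|G|.
\]
By \eqref{eq:norms}, the same exponents have $[\,\cdot\,]_{2R}\le D\Lambda$. Lemma~\ref{lem:refine}, rescaled by $2R$, splits $B$ into blocks that satisfy \eqref{eq:diam} at stage $n+1$, at the cost of a factor $e^{O(\Lambda)}$. Finally, replacing $\psi_i$ by $\psi_j$, for any $j\in B$, costs at most $e^{D\Lambda}$ on $[-2R,2R]$. None of these factors depends on $n$ or $C_2$. So \eqref{eq:size} holds at stage $n+1$ if $C_2$ is large enough.

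\emph{Step 3: conclusion.}
Given $t$, let $s=(t-t_*)/\tau$, and take the least $n\ge0$ with $2^n\ge\max\{|s|,2\Lambda/\eta'\}$. Then
\[
2^{n+1}\le\bigl(k(1+|t|)/\eta\bigr)^C.
\]
For $i\in S$ and $j\notin S$, \eqref{eq:sep} gives $[\vp_i-\vp_j]_{2^n}\ge2^n\eta'>\Lambda$. By \eqref{eq:diam}, the set $S$ is therefore a union of blocks at stage $n$. Sum \eqref{eq:size} over these blocks, and use $\psi_i\le\vp_i+1$ for $i\in S$. This gives
\[
|F_S(s)|\le ek\,e^{C_2(n+1)\Lambda}\max_{i\in S}e^{\vp_i(s)}
\le\left(\frac{k(1+|t|)}{\eta}\right)^{CN}\max_{i\in S}e^{\vp_i(s)},
\]
which is the required bound in the original variable.
\end{proof}

\end{document}
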